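# Interacting fermionic gases with localized particle loss: exact residual particle number and dynamic scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional lattice fermions with nearest-neighbor interaction $V$, confined by hard walls or power-law traps and losing particles at rate $w$ at the central site. Starting from the ground state of $N_0$ particles, the free gas is known to retain $\lfloor N_0/2\rfloor$ of them. We prove that for every $V\neq0$, at any size and filling, the residual number is instead $\lfloor N_0/2\rfloor \bmod 2$. We then derive the dynamic finite-size scaling limit at fixed $N_0$, for all $V>-2$. Interaction and loss act on the same time scale, the cube of the size of the cloud, and the scaling functions depend on the single coupling $g=wV/(8+4V)$. The free scaling functions follow in closed form. In harmonic traps of size $L_t$ the relaxation time grows as $L_t^{3/2}$, rather than as $L_t$, as previously inferred from numerical data.

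## I. Introduction

A lossy site is one of the simplest ways of coupling a quantum gas to an environment. Its effects on infinite free-fermion chains are well understood [1,2]. In a confined gas the particles return to the defect many times, so the late dynamics depends on the size and shape of the confinement.

Tarantelli and Vicari [3] studied this problem for free fermions. Extending an argument for bosons [4], they showed that a central defect spares the odd orbitals, so that $\lfloor N_0/2\rfloor$ of the initial $N_0$ particles survive. Their numerical results indicated dynamic finite-size scaling (FSS) in terms of $t/L^3$ between hard walls a distance $L$ apart, and of $t/L_t$ in harmonic traps. They left confined interacting gases as an open problem.

Other exact results for a bulk defect in a finite chain also rest on a one-particle description. They include the decay rates proportional to $1/(wL^3)$ of a single particle [5], Liouvillian gaps of dimerized chains [6], and the decoherence-free subspaces of XX chains [7]. Interacting fermions have been studied by renormalization-group and matrix-product methods, mainly before the boundaries matter [8,9]. The XXZ chain with loss at the boundary can be treated by Bethe ansatz [10]. Interactions are known to perturb the protected states of bosons [4] and to break the hidden symmetry of a centrally damped XX chain [11]. To our knowledge, neither the final state nor the FSS limit of the interacting Fermi gas has been determined.

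In this paper we obtain both, analytically and without assuming weak interactions. We find that any nonzero interaction leaves at most one particle, and that $N_0$ modulo 4 decides whether it does. We also prove that, at fixed $N_0$, the large-size dynamics converges to an explicit size-independent Lindblad equation. Its free limit establishes the $t/L^3$ law of Ref. [3], gives its scaling function, and corrects the law proposed for harmonic traps.

Section II defines the model and the protocol. Section III determines the asymptotic states, including the dark states of the Hubbard chain. Section IV presents the FSS limit, which is applied to hard walls in Sec. V and to harmonic traps in Sec. VI. Section VII summarizes the results. The Appendix proves the FSS limit.

## II. Interacting lattice fermions with a dissipative defect

### A. The Hamiltonian

We consider spinless fermions with

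$$
H=-\sum_x\big(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x\big)+V\sum_x n_xn_{x+1}+\sum_x u_xn_x ,\tag{1}
$$

where $n_x=c_x^\dagger c_x$. For hard walls there are $L=2M+1$ sites $|x|\le M$, with $u_x=0$ and $c_{\pm(M+1)}\equiv0$. For traps the chain is infinite and $u_x=(x/L_t)^p$, with $p$ a positive even integer. The low-energy orbitals extend over the length

$$
\lambda=M+1\quad\text{(walls)},\qquad \lambda=L_t^{p/(p+2)}\quad\text{(traps)}.\tag{2}
$$

In both cases $H$ has a discrete spectrum at each value of $\hat N=\sum_xn_x$.

### B. Localized particle loss

The density matrix obeys

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+w\Big(c_0\rho c_0^\dagger-\tfrac12\{n_0,\rho\}\Big),\qquad w>0 .\tag{3}
$$

We only need density matrices that commute with $\hat N$. For these, $\mathcal L\rho=-i(K\rho-\rho K^\dagger)+wc_0\rho c_0^\dagger$, where

$$
K=H+2\hat N-\tfrac i2\,w\,n_0 .\tag{4}
$$

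### C. Dynamic protocol

As in Ref. [3], the gas starts in the $N_0$-particle ground state of $H$ and evolves under Eq. (3). The particle number $N(t)={\rm Tr}[\rho(t)\hat N]$ is nonincreasing, and we denote its limit by $N_{\rm asy}$.

## III. Asymptotic stationary states

Our first result is that, *for every $V\ne0$, $w>0$, size and $N_0$,*

$$
N_{\rm asy}=\lfloor N_0/2\rfloor \bmod 2=
\begin{cases}0,& N_0\equiv0,1 \pmod 4,\\ 1,& N_0\equiv 2,3\pmod 4.\end{cases}\tag{5}
$$

The proof applies to any potential with $u_x=u_{-x}$, provided it is confining when the chain is infinite.

### A. Dark states

We call an eigenvector $\psi$ of $H$ dark if $c_0\psi=0$. We show that *for $V\neq0$ the dark states span the vacuum and the odd one-particle states, and nothing else.*

The argument propagates constraints outward from the defect, in the spirit of Ref. [12]. Since $\psi$ is an eigenvector, any operator $O$ satisfies

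$$
O\psi=0\quad\Longrightarrow\quad[O,H]\psi=0 .\tag{6}
$$

We use this together with

$$
[c_x,H]=-c_{x+1}-c_{x-1}+(u_x+Vn_{x-1}+Vn_{x+1})\,c_x .\tag{7}
$$

Let $S_x=c_x+c_{-x}$, so that $S_0\psi=0$. We first prove by induction that

$$
S_y\psi=0,\qquad c_{y-1}c_y\psi=0\qquad\text{for all }y\ge1.\tag{8}
$$

The case $y=1$ follows from Eq. (6) with $O=c_0$. Suppose that Eq. (8) holds for $y\le x$. Then $c_{-x}\psi=-c_x\psi$ and, by anticommutation, $c_{-x+1}c_{-x}\psi=c_{x-1}c_x\psi=0$. Equation (6) with $O=S_x$ therefore gives

$$
S_{x+1}\psi=V\,(n_{x+1}-n_{-x-1})\,\chi,\qquad \chi\equiv c_x\psi .\tag{9}
$$

Applying $c_x$ to Eq. (9) kills the right-hand side, so $S_{x+1}\chi=0$. Applying instead $S_{x+1}$ kills the left-hand side. Since

$$
[S_{x+1},\,n_{x+1}-n_{-x-1}]=c_{x+1}-c_{-x-1},
$$

we obtain $V(c_{x+1}-c_{-x-1})\chi=0$. For $V\ne0$ the two relations imply $c_{x+1}\chi=c_{-x-1}\chi=0$. The right-hand side of Eq. (9) then vanishes, which completes the induction.

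Next we show that $c_xc_{x+d}\psi=0$ for all $x\ge0$ and $d\ge1$. The case $d=1$ is in Eq. (8). Assume the claim up to distance $d$, and use Eq. (6) with $O=c_xc_{x+d}$ and $x\geq1$. The diagonal part of $H$ contributes a function of the densities times $O\psi=0$, and the hops that shorten the distance also give zero. What remains is

$$
c_xc_{x+d+1}\psi=-c_{x-1}c_{x+d}\psi .\tag{10}
$$

Iterating down to $c_0\psi=0$ proves the claim at distance $d+1$.

Because $S_y\psi=0$, it follows that $c_xc_y\psi=0$ for all sites $x,y$. Thus $\psi$ contains at most one particle, and that particle is in an odd orbital. Conversely, the vacuum and the odd one-particle eigenstates are dark.

### B. Residual particle number

The span of the dark states and its orthogonal complement are both invariant under $K$. On the complement, $e^{-iKt}$ tends strongly to zero, as we now show.

The evolution is a contraction, so $\|Ke^{-iKt}\psi\|\le\|K\psi\|$. At fixed particle number $K$ has compact resolvent, so the orbit of any $\psi$ in its domain has a limit point $\phi$. The norm of $e^{-iKt}\phi$ is constant in time. Hence $c_0e^{-iKt}\phi=0$, and therefore $c_0e^{-iHt}\phi=0$, for all $t\geq0$. Time averaging shows that each energy component of $\phi$ is dark, so $\phi=0$. The conclusion extends to all vectors of the complement by density.

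The $N$-particle block of the density matrix is

$$
\rho_N(t)=e^{-iKt}\rho_N(0)e^{iK^\dagger t}
+w\int_0^t\!dt'\,e^{-iK(t-t')}c_0\rho_{N+1}(t')c_0^\dagger e^{iK^\dagger(t-t')}.\tag{11}
$$

The source $wc_0\rho_{N+1}c_0^\dagger$ has time-integrated trace at most one. By dominated convergence, the weight of $\rho(t)$ outside the dark space tends to zero.

The reflection $P$, defined by $Pc_xP=c_{-x}$ and $P|0\rangle=|0\rangle$, commutes with $H$ and with $c_0$. It is therefore a strong symmetry [13], and $\langle P\rangle$ is conserved. The vacuum has $P=1$, while the other dark states have $P=-1$. For any initial state with a bounded number of particles we conclude that

$$
N_{\rm asy}=\tfrac12\big(1-\langle P\rangle_{t=0}\big).
$$

By the Perron–Frobenius theorem, the ground state is unique and has positive amplitudes in the basis $c^\dagger_{x_1}\cdots c^\dagger_{x_{N_0}}|0\rangle$ with $x_1<\dots<x_{N_0}$. Reflection reverses the order of the operators, so the ground state has $P=(-1)^{N_0(N_0-1)/2}=(-1)^{\lfloor N_0/2\rfloor}$. This proves Eq. (5).

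In particular, the finite interacting chain does not always end up empty, as was assumed in Ref. [9].

### C. Off-center defects and the Hubbard chain

Consider a uniform chain with sites $1,\dots,L$ and loss at $z\le(L+1)/2$. The induction leading to Eq. (8) can be centered at $z$, and it remains valid at the step where the left site is the wall. It gives $c_{2z}\psi=0$ and excludes adjacent pairs between $0$ and $2z$. Restarting from $2z$, and repeating if necessary, covers the whole chain. Equation (10), iterated down to the wall, then shows that at most one particle survives for $V\neq0$. If $z$ and $L+1$ are coprime, no orbital vanishes at $z$, and no particle survives.

Now consider the Hubbard chain with a symmetric potential, on-site coupling $U\ne0$, and loss of both spin components at $x=0$. Let $\bar\sigma$ be the spin opposite to $\sigma$. If $S_{y\sigma}\psi=0$ for $y\le x$ and both spins, Eq. (9) becomes

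$$
S_{x+1,\sigma}\psi=U(n_{x\bar\sigma}-n_{-x\bar\sigma})\,c_{x\sigma}\psi .\tag{12}
$$

Applying $S_{x\bar\sigma}$, and using $S_{x\bar\sigma}c_{x\sigma}\psi=0$, gives $c_{\pm x\bar\sigma}c_{x\sigma}\psi=0$. Hence $S_{x+1,\sigma}\psi=0$. A dark state therefore occupies only odd orbitals and has no doubly occupied site, so the interaction annihilates it.

The singlet annihilators $b_{xy}=c_{x\uparrow}c_{y\downarrow}+c_{y\uparrow}c_{x\downarrow}$ then obey the recursion (10), starting from $b_{xx}\psi=0$. They all annihilate $\psi$, so every pair of particles is a spin triplet. Thus *the dark space of the Hubbard chain consists exactly of the states with maximal total spin $N/2$ built from odd orbitals*; the converse inclusion holds because the interaction vanishes on such states. Ferromagnetic dark states were previously found for two-body losses [14].

## IV. Approach to the asymptotic states

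### A. The dynamic scaling limit

We return to spinless fermions and take $\lambda\to\infty$ at fixed $N_0$, $w>0$ and $V>-2$. For $V<-2$ the particles bind in the ground state, and we do not consider that case.

Set $\xi=x/\lambda$ and $h=-\partial_\xi^2+v(\xi)$. For walls, $v=0$ on $[-1,1]$ with Dirichlet conditions. For traps, $v=\xi^p$ on the real line. Let $\varphi_1,\varphi_2,\dots$ be the real normalized eigenfunctions of $h$. The odd ones, $\varphi_{2j}$, have eigenvalues $\varepsilon_j$ and slopes $\kappa_j=\varphi_{2j}'(0)>0$.

At low energy the defect acts as a wall. The eigenfunctions of the divided system are

$$
o_j(\xi)=\varphi_{2j}(\xi),\qquad e_j(\xi)=\varphi_{2j}(|\xi|),\tag{13}
$$

and they form an orthonormal basis. Let $s_j$ annihilate a particle in $e_j$, and let $E$ be the many-body energy that assigns $\varepsilon_j$ to both $o_j$ and $e_j$.

On each side $\alpha$ of the defect, let $N_\alpha$ be the particle number, $E_\alpha$ the energy, and $r_{\alpha,1}<r_{\alpha,2}<\dots$ the distances of the particles from the center. Define

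$$
Q=\sum_\alpha2(N_\alpha-1)E_\alpha\quad\text{(walls)},\qquad
Q=\sum_{\alpha,i}(i-1)\,v'(r_{\alpha,i})\quad\text{(traps)}.\tag{14}
$$

In both cases $Q$ is a sum, over pairs of particles on the same side, of a strictly positive two-body operator. We write $\bar Q$ for the part of $Q$ that is block diagonal in the eigenspaces of $E$. For walls, $\bar Q=Q$.

The scaling variables are

$$
\tau=\frac{16\,t}{w\lambda^3},\qquad g=\frac{aw}4,\qquad a=\frac V{2+V},\tag{15}
$$

where $a$ is the two-body scattering length. Let $\sigma(\tau)$ solve

$$
\frac{d\sigma}{d\tau}=-\frac{ig}4[\bar Q,\sigma]+\sum_{j\ge1}\kappa_j^2\Big(s_j\sigma s_j^\dagger-\tfrac12\{s_j^\dagger s_j,\sigma\}\Big),\tag{16}
$$

starting from the Slater determinant $\Phi$ of $\varphi_1,\dots,\varphi_{N_0}$. This equation preserves the finite-dimensional spaces of bounded $E$ and $\hat N$, and its solution extends to $\Phi$ by continuity in the trace norm.

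Our second result is that *the particle number converges, uniformly for $\tau\geq0$, to*

$$
\lim_{\lambda\to\infty}N(t)=\mathcal N(\tau,g)\equiv{\rm Tr}[\sigma(\tau)\hat N].\tag{17}
$$

The Appendix proves the convergence on bounded intervals of $\tau$. Uniformity is shown in the next subsection.

The physical content is simple. The defect has an imaginary scattering length $4i/w$, and the particles behave as hard rods of length $a$, as is familiar for dilute one-dimensional gases [15]. Each effect changes the energies, which are of order $\lambda^{-2}$, by an amount of order $\lambda^{-3}$. The interaction is thus irrelevant for the initial state but competes with the loss at leading order, and $g$ measures the ratio of the two lengths.

### B. Large-time behavior

We now show that

$$
\mathcal N(\infty,g)=\lfloor N_0/2\rfloor\bmod2\qquad(g\ne0).\tag{18}
$$

A dark state $\Psi$ of Eq. (16) is an eigenvector of $\bar Q$ annihilated by every $s_j$. We may take it to have definite $E$ and particle number $N$. It contains only odd orbitals, so it is obtained by reflections from one antisymmetric wave function on the half line.

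Suppose that $N\ge2$, and let $q>0$ be the expectation value of the two-body operator of Eq. (14) in that wave function. The component of $\Psi$ with $m$ particles on the left is nonzero, and in it the expectation value of $\bar Q$ is

$$
q\left[\binom m2+\binom{N-m}2\right].
$$

Since $\bar Q$ conserves $m$, all these components must be eigenvectors with the same eigenvalue. The values for $m=0$ and $m=1$ differ, which is a contradiction. Hence $N\le1$. Parity is conserved by Eq. (16), so the argument of Sec. III B gives Eq. (18).

For $g=0$ the occupations of the orbitals $e_j$ decay independently:

$$
\mathcal N(\tau,0)=\lfloor N_0/2\rfloor+\sum_{j\ge1}p_j\,e^{-\kappa_j^2\tau}.\tag{19}
$$

The initial occupations follow from the Wronskian identity on the half line,

$$
p_j=\sum_{m=1}^{\lceil N_0/2\rceil}\langle e_j,\varphi_{2m-1}\rangle^2
=\sum_{m=1}^{\lceil N_0/2\rceil}\left[\frac{2\kappa_j\,\varphi_{2m-1}(0)}{\varepsilon_j-\varepsilon_m'}\right]^2,\tag{20}
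$$

where $\varepsilon'_m$ is the eigenvalue of $\varphi_{2m-1}$.

For every $g$, then, $\mathcal N(\infty,g)$ equals the lattice value $N_{\rm asy}$. Since $N(t)$ decreases monotonically to $N_{\rm asy}$, convergence on bounded intervals implies uniform convergence. The limits of large size and large time commute, and no slower regime of $N(t)$ survives as $\lambda\to\infty$.

## V. Fermi gases within hard walls

Here $\kappa_j^2=\varepsilon_j=\pi^2j^2$ and $\varphi_{2m-1}=\cos[(m-\frac12)\pi\xi]$. For the free gas, Eqs. (19) and (20) give

$$
\mathcal N(\tau,0)-N_{\rm asy}=\frac{64}{\pi^2}\sum_{j\ge1}\sum_{m=1}^{\lceil N_0/2\rceil}
\frac{j^2\,e^{-\pi^2j^2\tau}}{[4j^2-(2m-1)^2]^2}.\tag{21}
$$

After division by $\lceil N_0/2\rceil$, this is the function $A(t/L^3,w)$ observed numerically in Ref. [3]. It depends on its two arguments only through $t/(wL^3)$. The decay rates have the Zeno form known for one particle [5].

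The interacting problem can be solved explicitly for $N_0=2$. The initial state is a superposition of the states $e_j\wedge o_1$, with weights $p_j=64j^2/[\pi^2(4j^2-1)^2]$. These have different energies $E$, so their contributions to $\mathcal N$ add.

For $j=1$ there is one particle on each side, and $Q=0$. For two particles in different levels $j$ and $k$, $Q$ equals $2\Gamma$ if they are on the same side and $0$ otherwise, where $\Gamma=\pi^2(j^2+k^2)$. In the basis (13) it is the constant $\Gamma$ plus a term of amplitude $\Gamma$ that flips the parity of both orbitals. Therefore

$$
\mathcal N(\tau,g)=1+p_1e^{-\pi^2\tau}+\sum_{j\ge2}p_j\left\|e^{-\tau B_j}\binom10\right\|^2,\tag{22}
$$

$$
B_j=\frac{\pi^2}4\begin{pmatrix}2j^2& ig(1+j^2)\\ ig(1+j^2)&2\end{pmatrix}.\tag{23}
$$

The same flip explains why the protected particles of the free gas are lost. It couples $o_j\wedge o_k$, with amplitude $g\Gamma/4$, to $e_j\wedge e_k$, which decays at rate $\Gamma$. Diagonalizing this two-level problem gives the asymptotic decay rate of an isolated pair, in units of $\tau$:

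$$
\gamma_{jk}=\frac{\pi^2(j^2+k^2)}2\Big(1-{\rm Re}\sqrt{1-g^2}\Big).\tag{24}
$$

For small $g$ the lifetime of the pair is $t\simeq4\lambda^3/(a^2w\Gamma)$. At $|g|=1$, that is $w=4(2+V)/|V|$, there is an exceptional point. Beyond it the decay is oscillatory and its rate no longer depends on $V$.

## VI. Fermionic gases within harmonic traps

For $p=2$ we have $\lambda=\sqrt{L_t}$, so the scaling variable is $\tau=16t/(wL_t^{3/2})$. The levels are $\varepsilon_j=4j-1$ and $\varepsilon'_m=4m-3$. With $b_j=4^{-j}\binom{2j}j$, the Hermite functions satisfy $\kappa_j^2=4jb_j/\sqrt\pi$ and $\varphi_{2m-1}(0)^2=b_{m-1}/\sqrt\pi$. The free scaling function is

$$
\mathcal N(\tau,0)-N_{\rm asy}=\frac4\pi\sum_{j\ge1}\sum_{m=1}^{\lceil N_0/2\rceil}
\frac{j\,b_j\,b_{m-1}}{(2j-2m+1)^2}\;e^{-4jb_j\tau/\sqrt\pi}.\tag{25}
$$

As a check, for $N_0=1$ and $\tau=0$ the sum is $\frac2\pi\sum_{j\geq1} b_{j-1}/(2j-1)=\frac2\pi\arcsin1=1$.

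Reference [3] proposed that, at fixed $N_0$ and $w$, the whole evolution scales with $t/L_t$, with a sharp drop near $t/L_t\approx0.81$. This cannot hold asymptotically. At fixed $t/L_t$ we have $\tau\to0$, and Eq. (17) gives

$$
\lim_{L_t\to\infty}\frac{N(t)-N_{\rm asy}}{N_0-N_{\rm asy}}=1 .\tag{26}
$$

The particles have momenta of order $L_t^{-1/2}$ and are almost perfectly reflected by the defect. Absorbing them takes a number of oscillations of order $w\sqrt{L_t}$.

A rough criterion for this regime is that the Fermi momentum times $4/w$ be small, that is $4\sqrt{2N_0}\ll w\sqrt{L_t}$. For $N_0=10$, $w=1$ and $L_t=300$, values used in Ref. [3], the two sides are about equal. This suggests that those data are preasymptotic, although we have not attempted to reproduce them.

For general even $p$, the relaxation time scales as $L_t^{3p/(p+2)}$. It is parametrically longer than the inverse Hamiltonian gap, which scales as $L_t^{2p/(p+2)}$.

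## VII. Summary and conclusions

We have obtained exact results for confined interacting fermions with a lossy central site.

(i) For every $V\ne0$, the residual particle number is $\lfloor N_0/2\rfloor\bmod2$, at any size and filling. The survival of half the gas is special to $V=0$.

(ii) In the Hubbard chain, the dark states are exactly the maximal-spin states built from odd orbitals.

(iii) At fixed $N_0$ and $V>-2$, the dynamic FSS limit exists and is governed by Eq. (16). It depends on $t$, $w$, $V$ and the size only through $\tau$ and $g$.

(iv) The free scaling functions are given by Eqs. (21) and (25). In harmonic traps the time scale is $wL_t^{3/2}$.

Results (i) and (ii) also hold at finite density, but we have not determined how fast the interacting gas relaxes there. Nor have we treated the weak-loss regime in which $w\lambda$ is kept fixed. Both are natural extensions of this work.

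## Appendix: Proof of the scaling limit

### 1. Preliminary estimates

We work with $1\leq N\le N_0$ particles. Wave functions are antisymmetric and normalized on the ordered sector $x_1<\dots<x_N$. A continuum function $F$ is sampled on the lattice as $(\mathcal IF)(x)=\lambda^{-N/2}F(x/\lambda)$.

All functions sampled below are continuous, piecewise smooth and, in traps, rapidly decaying. Hence $\mathcal I$ preserves their scalar products as $\lambda\to\infty$. Pointwise estimates omit the factor $\lambda^{-N/2}$ and, in traps, a rapidly decaying function of $x/\lambda$.

We use the standard convergence of finite differences: each eigenvalue and eigenvector of the rescaled one-particle lattice Hamiltonian converges to that of $h$. This is explicit for walls. For traps it follows from the min–max principle, because the linear interpolants of states of bounded rescaled energy are precompact in $L^2$.

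Let $W=\sum_xn_xn_{x+1}$, $A=H+2\hat N$ and $A_0=A-VW$. The operator $A_0-2W$ is the Laplacian of the configuration graph plus a nonnegative diagonal term. Thus $A_0\ge2W$, and

$$
A\ge\delta A_0\ge c\,(W+\lambda^{-2}),\qquad\delta=\min(1,1+V/2)>0.\tag{A1}
$$

Here and below, $c$ denotes positive constants independent of $\lambda$.

We call an adjacent pair, or a particle at $x=0$, a *contact*. Let $Z$ be the set of configurations with at least one contact. A pointwise bound $O(\lambda^{-m})$ on $Z$ gives a norm $O(\lambda^{-m-1/2})$.

Equations (4) and (A1) give $|\langle \psi,K\psi\rangle|\ge c(\|1_Z\psi\|^2+\lambda^{-2}\|\psi\|^2)$. If $R$ is supported in $Z$, setting $\psi=K^{-1}R$ yields

$$
\|1_ZK^{-1}R\|=O(\|R\|),\qquad\|K^{-1}R\|=O(\lambda\|R\|).\tag{A2}
$$

The same bounds hold for $A^{-1}$, with $Z$ replaced by the set $W\ge1$.

### 2. The initial state

Let $\Phi_b$ be a Slater determinant of $N_0$ orbitals $\varphi_n$, with energy $\mathcal E_b$, and let $\Phi_0=\Phi$. Taylor expansion gives

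$$
(A-\lambda^{-2}\mathcal E_b)\,\mathcal I\Phi_b=VW\mathcal I\Phi_b+O(\lambda^{-4}).
$$

By antisymmetry, $R=VW\mathcal I\Phi_b$ has norm $O(\lambda^{-3/2})$. By Eq. (A2), $A^{-1}R$ has norm $O(\lambda^{-1/2})$, and so

$$
(A-\lambda^{-2}\mathcal E_b)\,(\mathcal I\Phi_b-A^{-1}R)=O(\lambda^{-5/2}).\tag{A3}
$$

By the variational principle, the lattice ground state $\Omega$ has an eigenvalue of $A$ at most $\lambda^{-2}[\mathcal E_0+o(1)]$. The scalar product of Eq. (A3) with $\Omega$ then shows that $\langle\Omega,\mathcal I\Phi_b\rangle\to0$ for each $b\ne0$.

Equation (A1) also gives $\langle\Omega,A_0\Omega\rangle=O(\lambda^{-2})$. The weight of $\Omega$ on levels of $A_0$ above $\Lambda\lambda^{-2}$ is therefore $O(1/\Lambda)$, uniformly in $\lambda$. Together these facts give $\|\Omega-\mathcal I\Phi\|\to0$, up to a phase.

### 3. Approximate eigenstates

Let $F$ be an $N$-particle eigenvector of $E$ with eigenvalue $\mathcal E$. Divide the ordered sector into *chambers*, according to the number of particles on the left. In each closed chamber $F$ is the restriction of a smooth function. This function vanishes when a particle reaches the center or a wall, and when two particles on the same side coincide.

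Set $\eta=1$ for walls, $\eta=0$ for traps, and $\beta=4i/w$. Define

$$
f=F+\lambda^{-1}(aG_1+\beta G_2),\qquad
G_1=\sum_{\alpha,i}\big[\eta(N_\alpha-1)r_{\alpha,i}-(i-1)\big]\frac{\partial F}{\partial r_{\alpha,i}} .\tag{A4}
$$

The function $G_2$ is obtained by acting on $F$ with the one-body operator that sends $o_j\mapsto0$ and $e_j\mapsto(1-\eta|\xi|)\varphi_{2j}'(|\xi|)$, summed over the particles.

Tangential derivatives of $F$ vanish on the faces of a chamber. This gives the following boundary values.

- At a wall, $G_1=G_2=0$, so $f$ satisfies the lattice boundary condition exactly.
- At $\xi_i=0$, $G_1=0$ and $G_2=D_0\equiv\frac12[\partial_iF(0^+)-\partial_iF(0^-)]$. In particular, $f$ is continuous across chambers.
- At $r_{\alpha,i}=r_{\alpha,i+1}$, $G_2=0$ and $G_1=-D_1$, where $D_1=\partial F/\partial r_{\alpha,i+1}$.

**Action of $K$ outside $Z$.** Inside a chamber, direct differentiation gives

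$$
\Big(\sum_ih_i-\mathcal E\Big)G_1=QF,\qquad\Big(\sum_ih_i-\mathcal E\Big)G_2=-CF.\tag{A5}
$$

Here $C$ is the one-body operator with $Co_j=0$ and with $Ce_j=2\varepsilon_je_j$ for walls, or $Ce_j=v'(|\xi|)e_j$ for traps.

In both cases $\langle e_j,Ce_j\rangle=2\kappa_j^2$. For traps this follows by integrating the identity $[\varphi'^2+(\varepsilon-v)\varphi^2]'=-v'\varphi^2$ over the half line. The operator $K_1=aQ-\beta C$ therefore has the block-diagonal part

$$
\bar K_1=a\bar Q-\frac{8i}w\sum_j\kappa_j^2s_j^\dagger s_j .\tag{A6}
$$

A configuration outside $Z$ lies in one closed chamber together with all its neighbors. There, Taylor expansion gives

$$
K\mathcal If=\lambda^{-2}\mathcal E\,\mathcal If+\lambda^{-3}\mathcal IK_1F+O(\lambda^{-4}).\tag{A7}
$$

**Action of $K$ on $Z$.** We claim that $K\mathcal If$ is pointwise $O(\lambda^{-2})$. The potential and the particles not involved in a contact contribute at this order, so we only need to check the contacts.

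- If the only contact is a particle at the center, the term of order $\lambda^{-1}$ is $-(2+iw\beta/2)D_0=0$.
- If the only contact is an adjacent pair, then $f=\lambda^{-1}(d-a)D_1+O(\lambda^{-2})$ at lattice separation $d=1,2$. The term of order $\lambda^{-1}$ is $[(4+V)(1-a)-2(2-a)]D_1=0$.
- If there are several contacts, the configuration lies within $O(\lambda^{-1})$ of a point where two faces meet, at least one of them a pair face. In each adjoining chamber $F$ vanishes on two nonparallel hyperplanes through that point. Hence $F$, $\nabla F$, $G_1$ and $G_2$ all vanish there, and $f=O(\lambda^{-2})$ on the configuration and its neighbors.

Thus $R=1_ZK\mathcal If$ has norm $O(\lambda^{-5/2})$.

**Removing the contact error.** Define $T_1F=\mathcal If-K^{-1}R$. By Eq. (A2), the subtracted vector has norm $O(\lambda^{-3/2})$, and its restriction to $Z$ has norm $O(\lambda^{-5/2})$. Moreover, the right-hand side of Eq. (A7), restricted to $Z$, has norm $O(\lambda^{-7/2})$. We obtain, in norm,

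$$
T_1F=\mathcal IF+O(\lambda^{-1}),\qquad
KT_1F=\lambda^{-2}\mathcal E\,T_1F+\lambda^{-3}\mathcal IK_1F+O(\lambda^{-7/2}).\tag{A8}
$$

Finally, $G_2(0,\cdot)=JF$ with $J=\sum_j\kappa_js_j$. Hence

$$
c_0T_1F=\lambda^{-3/2}\beta\,\mathcal IJF+O(\lambda^{-5/2}).\tag{A9}
$$

### 4. Convergence of the dynamics

Let $\mathcal F_*$ be the finite-dimensional space with $\hat N\le N_0$ and $E\le E_*$, and fix $\epsilon>0$. Choose an orthonormal basis of $\mathcal F_*$ made of eigenvectors of $E$ and $\hat N$.

For each basis vector $F$, the function $(K_1-\bar K_1)F$ is orthogonal to the eigenspace of $F$. Approximate it within $\epsilon$ by a finite sum $\sum_bF_b$ of eigenvectors of $E$ with eigenvalues $\mathcal E_b\ne\mathcal E$. Set

$$
TF=T_1F-\frac1\lambda\sum_b\frac{T_1F_b}{\mathcal E_b-\mathcal E},
$$

and let $T$ map the vacuum to the vacuum. Equations (A8) and (A9) give, as operators on $\mathcal F_*$,

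$$
T=\mathcal I+o(1),\qquad
\lambda^3KT=T(\lambda E+\bar K_1)+O(\epsilon)+o(1),\qquad
\lambda^{3/2}c_0T=\beta TJ+o(1).\tag{A10}
$$

The constant in $O(\epsilon)$ depends only on $\mathcal F_*$, and $o(1)$ refers to $\lambda\to\infty$ at fixed $\epsilon$.

Let $\theta=t/\lambda^3$, and let $\sigma_\lambda$ solve on $\mathcal F_*$ the equation

$$
\partial_\theta\sigma_\lambda=-i\lambda[E,\sigma_\lambda]-i(\bar K_1\sigma_\lambda-\sigma_\lambda\bar K_1^\dagger)+\frac{16}wJ\sigma_\lambda J^\dagger .\tag{A11}
$$

The first term generates unitary rotations and the others do not depend on $\lambda$. Hence $\sigma_\lambda$ is bounded uniformly in $\lambda$ on bounded intervals of $\theta$.

By Eq. (A10), $(\partial_\theta-\lambda^3\mathcal L)(T\sigma_\lambda T^\dagger)$ has trace norm $O(\epsilon)+o(1)$. Since $e^{t\mathcal L}$ is a contraction in the trace norm, Duhamel's formula gives

$$
\big\|e^{t\mathcal L}\big(T\sigma_\lambda(0)T^\dagger\big)-T\sigma_\lambda(\theta)T^\dagger\big\|_1=O(\epsilon)+o(1)\tag{A12}
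$$

on such intervals.

The last step is the usual secular averaging [16]. In the frame rotating with $\lambda E$, the operator $\bar K_1$ is unchanged, while the terms $s_j\sigma_\lambda s_k^\dagger$ in Eq. (A11) acquire the phases $e^{-i\lambda(\varepsilon_j-\varepsilon_k)\theta}$. The $\varepsilon_j$ are distinct, so an integration by parts and Grönwall's inequality show that the terms with $j\ne k$ contribute $O(\lambda^{-1})$. By Eq. (A6), the remaining terms form Eq. (16), with $\tau=16\theta/w$.

Take $\sigma_\lambda(0)$ to be the pure state given by the normalized projection of $\Phi$ onto $\mathcal F_*$. By part 2 of this Appendix and the contraction property, the resulting errors in both evolutions vanish as $E_*\to\infty$, uniformly in time. The map $T$ preserves the particle number, and $T^\dagger T\to1$. Letting first $\lambda\to\infty$, then $\epsilon\to0$, and finally $E_*\to\infty$ proves Eq. (17) on bounded intervals of $\tau$.

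## References

[1] P. L. Krapivsky, K. Mallick, and D. Sels, J. Stat. Mech. (2019) 113108.

[2] V. Alba and F. Carollo, arXiv:2103.05671.

[3] F. Tarantelli and E. Vicari, arXiv:2112.05180.

[4] K. V. Kepesidis and M. J. Hartmann, arXiv:1204.0981.

[5] P. L. Krapivsky, J. M. Luck, and K. Mallick, arXiv:1311.6298.

[6] Y. T. Wang and X. Z. Zhang, arXiv:2607.10218.

[7] B. Çakmak, K. Sümer, S. Campbell, and G. Karpat, arXiv:2604.18707.

[8] H. Fröml, C. Muckel, C. Kollath, A. Chiocchetta, and S. Diehl, arXiv:1910.10741.

[9] S. Wolff, A. Sheikhan, S. Diehl, and C. Kollath, arXiv:1912.09892.

[10] B. Buča, C. Booker, M. Medenjak, and D. Jaksch, arXiv:2004.05955.

[11] S. Dutta and N. R. Cooper, arXiv:2004.07981.

[12] D. Burgarth and V. Giovannetti, Phys. Rev. Lett. **99**, 100501 (2007).

[13] B. Buča and T. Prosen, New J. Phys. **14**, 073007 (2012).

[14] M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, arXiv:1207.4741.

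[15] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.

[16] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
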